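\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A Schwarz lemma for cscK metrics]{A Schwarz lemma for constant scalar curvature K\"ahler metrics and the existence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence theorems of Chen and Cheng for constant scalar curvature K\"ahler (cscK) metrics. When the automorphism group is discrete, existence is equivalent to geodesic stability, as Donaldson conjectured, and to properness of the $K$-energy. In general, finite energy minimizers of the $K$-energy are smooth. The twisted versions are included. The new ingredient is a Schwarz lemma, which gives the second order estimate by one application of the maximum principle, with no integral estimate, Sobolev inequality or iteration.
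\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n$, and let $\Aut_0(M)$ be the identity component of its automorphism group. In this paper we reprove the main theorems of Chen and Cheng \cite{CC2} on the existence of cscK metrics in the class $[\omega_0]$. The method is again the continuity path of \cite{Chen18}. The hardest step, the second order estimate, becomes a pointwise computation of about one page.

We first recall the background. The problem goes back to Calabi \cite{Cal}. Its solutions are the critical points of Mabuchi's $K$-energy $K$ on the space $\cH$ of K\"ahler potentials, and $K$ is convex along geodesics. This led Donaldson \cite{Don} to conjecture that, when $\Aut_0(M)$ is trivial, the only obstruction to existence is a geodesic ray along which $K$ never increases. Chen and Cheng proved the conjecture in the completion $\cE^1$ of $\cH$ for Darvas' metric $d_1$. Below, a \emph{ray} is a unit speed, locally finite energy geodesic ray in the space $\cE^1_0$ of normalized potentials; see Section 2.

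\begin{thm}[{\cite[Theorem 1.1]{CC2}}]\label{main}
Let $\Aut_0(M)$ be trivial. Each of the following conditions implies the other two.
\begin{enumerate}
\item The class $[\omega_0]$ contains no cscK metric.
\item Along some ray, $K$ is non-increasing and not identically $+\infty$.
\item Every point of $\cE^1_0$ is the origin of a ray along which $K$ is non-increasing.
\end{enumerate}
\end{thm}

The class is called \emph{geodesic stable} if
$\lim_{k\to\infty}\big(K(\rho(k+1))-K(\rho(k))\big)>0$
for every ray $\rho$ with $K(\rho(0))<\infty$. The limit is read as $+\infty$ if $K\circ\rho$ takes that value.

\begin{thm}[{\cite[Theorem 1.2]{CC2}}]\label{stable}
Let $\Aut_0(M)$ be trivial. The class $[\omega_0]$ contains a cscK metric exactly when it is geodesic stable.
\end{thm}

A parallel conjecture, due in different forms to Tian \cite{Tian00} and to Chen, relates existence to the growth of $K$. Darvas and Rubinstein \cite{DR} reduced it to the regularity of weak minimizers. Berman, Darvas and Lu \cite{BDL20} showed that existence implies properness, and Chen and Cheng proved the converse and the regularity.

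\begin{thm}[{\cite[Theorem 1.3]{CC2}}]\label{proper}
Let $\Aut_0(M)$ be trivial. The class $[\omega_0]$ contains a cscK metric exactly when $K$ is proper with respect to $d_1$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{CC2}}]\label{minim}
Every minimizer of $K$ on $\cE^1$ is the smooth potential of a cscK metric.
\end{thm}

We prove these four theorems together with their twisted versions (Theorems \ref{exist}, \ref{reg} and \ref{rays}).

The difficulty is to bound the metric from a bound on the entropy of its volume ratio $e^F$. Chen and Cheng \cite{CC1,CC2} first bound the potential and $F$. They then bound the Laplacian of the potential in every $L^p$, and pass to $L^\infty$ by a Moser iteration that also involves $|\nabla F|^2$. The simplest proof we know of is the recent one of Y. Liu \cite{Liu}. His second order estimate combines an integrated Chern--Lu inequality, a logarithmic Sobolev inequality, an exponential integral bound for $|\nabla F|^2$, and a formula for the supremum of a function in terms of the entropies of its powers. We replace all of these steps by the following statement.

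\begin{thm}[Schwarz lemma]\label{schwarz}
Let $\omega$ and $\theta$ be K\"ahler forms on $M$, and assume that the bisectional curvature of $\theta$ is at most $\frac12$. Suppose that a smooth real function $H$ and constants $\lambda\ge0$, $c>0$ satisfy
\begin{equation}\label{hyp}
\Ric(\omega)+\ddbar H\ge\theta-\lambda\omega,\qquad \Delta_\omega H=\tr_\omega\theta-c.
\end{equation}
Then
\[
|\partial H|^2_\omega+2\tr_\omega\theta\le 8(\lambda+c)\,e^{(\sup H-H)/2}.
\]
\end{thm}

A cscK metric $\omega_0+\ddbar\varphi$ satisfies the hypotheses with $H=F-\lambda\varphi$ and $\theta=\lambda\omega_0+\Ric(\omega_0)$, for $\lambda$ large. The proof applies the maximum principle to
\[
e^{H/2}\big(|\partial H|_\omega^2+2\tr_\omega\theta+\text{const}\big).
\]
The same form $\theta$ occurs in both parts of \eqref{hyp} and serves as the target metric in the Chern--Lu formula. With the coefficient $2$, the third order terms then complete to an exact square. We have not found this pointwise estimate in the literature.

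Several other ideas are borrowed. The cancellation produced by the weight $e^{F/2}$ in the Bochner formula for $F$ is due to Chen and Cheng \cite{CC1}, as is the idea of adding a trace of the metric to the weighted gradient. The K\"ahler symmetry of the third order term in the Chern--Lu formula \cite{Lu} is also exploited in \cite[Lemma 3.2]{Liu}. The pair $(H,\theta)$ appears in \cite[\S4]{Liu}, where it defines a fixed point map. Our zeroth order estimate and Sections 4--6 shorten known arguments, whose sources are given where they are used. No result of \cite{CC1,CC2,Liu} is assumed, and neither is the regularity or the properness theorem of \cite{BDL20}.

\begin{rem}
The estimates of \cite[Theorem 3.1]{CC2} and \cite[Theorem 1.2]{Liu} apply to more general equations, with twisting forms that are only bounded and have no sign. The theorems above and their twisted versions do not need this generality, and we do not recover it.
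\end{rem}

The paper is arranged as follows. Section 2 fixes notation and states the results we quote. Section 3 proves the a priori estimates. Section 4 derives existence from properness, Section 5 treats weak minimizers, and Section 6 treats geodesic stability. An appendix, which is not used elsewhere, shows that the same computation gives Chen and Cheng's compactness theorem for metrics of bounded scalar curvature.

\section{Preliminaries}

\subsection{The energy functionals}

Let $\cH$ be the set of smooth $\varphi$ with $\omega_\varphi=\omega_0+\ddbar\varphi>0$. For $\omega_\varphi=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ we write
\[
\Delta_\varphi u=g^{i\bar j}u_{i\bar j},\qquad |\partial u|_\varphi^2=g^{i\bar j}u_iu_{\bar j},\qquad \Ric_\varphi=-\ddbar\log\det g,
\]
and $R_\varphi=\tr_\varphi\Ric_\varphi$. Put $V=\int_M\omega_0^n$ and
\[
\mu_\varphi=\frac{\omega_\varphi^n}{V},\qquad F=\log\frac{\omega_\varphi^n}{\omega_0^n},\qquad \Ent(\varphi)=\int_MF\,d\mu_\varphi .
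\]
For a smooth closed real $(1,1)$-form $\chi$, the number $\underline\chi=\int_M\tr_\varphi\chi\,d\mu_\varphi$ does not depend on $\varphi$. Neither does $\underline R=\int_MR_\varphi\,d\mu_\varphi$. Define
\begin{align*}
I(\varphi)&=\frac1{(n+1)V}\sum_{k=0}^n\int_M\varphi\,\omega_0^{n-k}\wedge\omega_\varphi^{k},\\
J_\chi(\varphi)&=\frac1V\sum_{k=0}^{n-1}\int_M\varphi\,\chi\wedge\omega_0^{n-1-k}\wedge\omega_\varphi^{k}-\underline\chi\,I(\varphi),
\end{align*}
and $\cH_0=\cH\cap\{I=0\}$.

Throughout, $\beta$ is a smooth closed $(1,1)$-form with $\beta\ge0$. The $K$-energy is $K=\Ent-J_{\Ric_0}$, and the twisted $K$-energy is $K_\beta=K+J_\beta$. The functionals $J_\chi$ and $K_\beta$ vanish at $0$ and do not change when a constant is added to $\varphi$. Along a path in $\cH$ one has (see \cite{Chen00})
\begin{equation}\label{var}
\frac{d}{dt}K_\beta(\varphi)=-\int_M\dot\varphi\,\big(R_\varphi-\tr_\varphi\beta-\underline R+\underline\beta\big)\,d\mu_\varphi .
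\end{equation}
The critical points of $K_\beta$ are therefore the solutions $\varphi\in\cH$ of the twisted cscK equation
\begin{equation*}
R_\varphi-\tr_\varphi\beta=\underline R-\underline\beta.\tag{$E_\beta$}
\end{equation*}

\subsection{The complex Monge--Amp\`ere equation}

Besides linear elliptic theory, Section 3 uses only the following classical facts.

\begin{thm}\label{MA}
In the statements below, constants depend only on $(M,\omega_0)$ and $\Lambda$.
\begin{enumerate}
\item[(a)] \textup{(Yau \cite{Yau})} Every smooth positive volume form of mass $V$ equals $\omega_\psi^n$ for some $\psi\in\cH$ with $\sup\psi=0$.
\item[(b)] \textup{(Tian \cite{Tian87})} There is $\delta\in(0,1]$ such that $\int_Me^{-\delta\psi}d\mu_0\le C$ for all $\psi\in\cH$ with $\sup\psi=0$.
\item[(c)] \textup{(Ko\l odziej \cite{Kol})} If $\psi\in\cH$, $\sup\psi=0$ and $\|\omega_\psi^n/\omega_0^n\|_{L^2(\mu_0)}\le\Lambda$, then $\psi\ge-C$.
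\item[(d)] \textup{(Evans--Krylov estimate, in the form of Y. Wang \cite{Wang})} If $\varphi\in\cH$, $|\varphi|\le\Lambda$, $\omega_\varphi\le\Lambda\omega_0$ and $\|F\|_{C^1}\le\Lambda$, then $\|\varphi\|_{C^{2,\alpha}}\le C$ for some $\alpha\in(0,1)$.
\end{enumerate}
\end{thm}

\subsection{Potentials of finite energy}

Let $d_1$ be the path distance on $\cH$ for the norm $\int_M|\xi|\,d\mu_\varphi$. We call $K_\beta$ \emph{proper} if $K_\beta(\varphi_j)\to+\infty$ whenever $\varphi_j\in\cH_0$ and $d_1(0,\varphi_j)\to\infty$.

By Darvas \cite{Dar}, the completion of $(\cH,d_1)$ is the space $\cE^1$ of $\omega_0$-plurisubharmonic functions of finite energy. Any two of its points are joined by a distinguished constant speed geodesic, the \emph{finite energy geodesic}, whose subsegments are again finite energy geodesics. The functional $I$ is Lipschitz on $\cE^1$ and affine along these geodesics. We put $\cE^1_0=\cE^1\cap\{I=0\}$. A \emph{ray} is a curve $[0,\infty)\to\cE^1_0$ whose restriction to each $[0,T]$ is a unit speed finite energy geodesic.

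We also use Aubin's functional $\cI(u,v)=\int_M(u-v)(d\mu_v-d\mu_u)$.

\begin{thm}\label{aubin}
Let $u,v,w\in\cE^1$.
\begin{enumerate}
\item[(a)] \textup{(\cite[Theorem 1.8, Lemma 1.9]{BBEGZ})} We have $\cI(u,v)\ge0$, with equality only if $u-v$ is constant, and $\cI(u,w)\le C(\cI(u,v)+\cI(v,w))$.
\item[(b)] \textup{(\cite[Theorem 3]{Dar}, \cite[Proposition 5.5]{DR})} We have $\cI(u,v)\le Cd_1(u,v)$. If $u\in\cH_0$, then $d_1(0,u)\le C(\cI(0,u)+1)$.
\item[(c)] \textup{(Aubin's inequalities; see \cite[Lemma 2.1]{BDL20})} If $v\in\cH$, then
\[
\tfrac1{n+1}\,\cI(u,v)\le J_{\omega_v}(u)-J_{\omega_v}(v)\le n\,\cI(u,v).
\]
\end{enumerate}
\end{thm}

\begin{lem}\label{ent}
On $\cH$ we have $|J_\chi(\varphi)|\le C\|\chi\|_{C^0}(\cI(0,\varphi)+1)$. Consequently, upper bounds for $K_\beta(\varphi)$ and for either $\cI(0,\varphi)$ or $d_1(0,\varphi)$ give an upper bound for $\Ent(\varphi)$.
\end{lem}

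\begin{proof}
Normalize $\sup\varphi=0$ and put $a_k=V^{-1}\int_M(-\varphi)\,\omega_0^{n-k}\wedge\omega_\varphi^k$. Integration by parts gives $0\le a_0\le\dots\le a_n$, so $|J_\chi(\varphi)|\le C\|\chi\|_{C^0}a_n$. Now $a_n=a_0+\cI(0,\varphi)$, and $a_0\le C$ by Theorem \ref{MA}(b). The last assertion follows from $\Ent=K_\beta+J_{\Ric_0-\beta}$ and Theorem \ref{aubin}(b).
\end{proof}

\subsection{Convexity and compactness}

These results are needed only in Sections 5 and 6.

\begin{thm}\label{convex}
\begin{enumerate}
\item[(a)] \textup{(\cite[Propositions 4.4, 4.5, Theorems 4.7, 4.12]{BDL17})} Each $J_\chi$ extends continuously to $\cE^1$. The formula for $K$ defines its greatest lower semicontinuous extension $\cE^1\to(-\infty,+\infty]$. Both $K$ and $J_\beta$ are convex along finite energy geodesics. If $\beta>0$, then $J_\beta$ is not affine along any nonconstant finite energy geodesic in $\cE^1_0$.
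\item[(b)] \textup{(\cite[Corollary 1.2, \S3.1.1]{BB})} If $\beta=0$ or $\beta>0$, a solution of $(E_\beta)$ minimizes $K_\beta$ on $\cH$, and hence on $\cE^1$ by \textup{(a)}.
\item[(c)] \textup{(\cite[Theorem 2.17]{BBEGZ}, \cite[Corollary 4.8]{BDL17})} A $d_1$-bounded sequence on which $K$ is bounded above has a convergent subsequence.
\item[(d)] \textup{(\cite[Proposition 4.3]{BDL17})} If the endpoints of finite energy geodesics $[0,T]\to\cE^1$ converge, then the geodesics converge at each time to the finite energy geodesic joining the limits.
\end{enumerate}
\end{thm}

\section{A priori estimates for the twisted cscK equation}

In this section we prove the following estimate.

\begin{thm}\label{apriori}
Let $\varphi$ solve $(E_\beta)$, with $\sup\varphi=0$, $\Ent(\varphi)\le\Lambda$ and $\|\beta\|_{C^2}\le\Lambda$. Then
\[
\|\varphi\|_{C^0}+\|F\|_{C^1}\le C,\qquad C^{-1}\omega_0\le\omega_\varphi\le C\omega_0,
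\]
where $C$ depends only on $(M,\omega_0)$ and $\Lambda$.
\end{thm}

We start by rewriting the equation. For $\lambda>0$ put
\[
H=F-\lambda\varphi,\qquad \theta=\lambda\omega_0+\Ric_0-\beta .
\]
Since $\theta/\lambda-\omega_0=O(1/\lambda)$ in $C^2$, the form $\theta$ is K\"ahler for large $\lambda$, with bisectional curvature $O(1/\lambda)$. Fix $\lambda$, depending only on $\omega_0$ and $\Lambda$, such that this curvature is at most $\frac12$ and
\begin{equation}\label{theta}
\omega_0\le\theta\le(2\lambda-1)\omega_0 .
\end{equation}
From $\ddbar F=\Ric_0-\Ric_\varphi$ we get
\begin{equation}\label{ric}
\Ric_\varphi+\ddbar H=\theta+\beta-\lambda\omega_\varphi\ge\theta-\lambda\omega_\varphi .
\end{equation}
The trace of the equality in \eqref{ric} is
\begin{equation}\label{lap}
\Delta_\varphi H=\tr_\varphi\theta-c,\qquad c=n\lambda+R_\varphi-\tr_\varphi\beta .
\end{equation}
Equation $(E_\beta)$ says that $c$ is the constant $\underline\theta\in[n,2n\lambda]$. Thus $\omega_\varphi$ satisfies \eqref{hyp}.

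Before proving the theorem we record the form in which it will be used.

\begin{cor}\label{compact}
Let $\beta_j\ge0$ be closed and converge smoothly to $\beta$. If $\varphi_j\in\cH_0$ solves $(E_{\beta_j})$ and $\sup_j\Ent(\varphi_j)<\infty$, then a subsequence converges smoothly to a solution of $(E_\beta)$ in $\cH_0$.
\end{cor}

\begin{proof}
Theorems \ref{apriori} and \ref{MA}(d) bound $\varphi=\varphi_j-\sup\varphi_j$ in $C^{2,\alpha}$ and give $\omega_\varphi\ge C^{-1}\omega_0$. Suppose that $\varphi$ is bounded in $C^{k,\alpha}$, $k\ge2$. The Schauder estimate for \eqref{lap} bounds $H$, and so $F$, in $C^{k,\alpha}$. The Schauder estimate for the once differentiated equation $\log(\omega_\varphi^n/\omega_0^n)=F$ then bounds $\varphi$ in $C^{k+1,\alpha}$. Hence $\varphi_j=\varphi-I(\varphi)$ is bounded in every $C^k$, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

\subsection{The second order estimate in terms of the oscillation of $H$}

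\begin{proof}[Proof of Theorem \ref{schwarz}]
Write $\Delta=\Delta_\omega$ and
\[
G=|\partial H|^2_\omega,\qquad S=\tr_\omega\theta,\qquad U=G+2S,\qquad a=\lambda+\frac c2 .
\]
At a given point take holomorphic normal coordinates for $\omega$ in which $\theta_{i\bar j}=\theta_i\delta_{ij}$. Let $R_{i\bar j}$ be the Ricci tensor of $\omega$, and put $T_{ij\bar k}=\partial_i\theta_{j\bar k}$. Since $\theta$ is closed, at this point
\begin{equation}\label{sym}
T_{ij\bar k}=T_{ji\bar k},\qquad S_i=\sum_jT_{ij\bar j}=\sum_jT_{ji\bar j}.
\end{equation}
For a real function $u$ define
\[
\cL u=e^{-H/2}\Delta(e^{H/2}u)=\Delta u+\re\sum_iH_{\bar i}u_i+\Big(\frac G4+\frac{S-c}2\Big)u .
\]

\emph{The gradient term.} Since $(\Delta H)_i=S_i$, the Bochner formula reads
\[
\Delta G=\sum_{i,j}\big(|H_{ij}|^2+|H_{i\bar j}|^2+R_{i\bar j}H_{\bar i}H_j\big)+2\re\sum_iH_{\bar i}S_i .
\]
Also $G_i=\sum_j(H_{ij}H_{\bar j}+H_{i\bar j}H_j)$. Therefore
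\begin{align*}
\cL G={}&\sum_{i,j}\Big(\big|H_{ij}+\tfrac12H_iH_j\big|^2+|H_{i\bar j}|^2+(R_{i\bar j}+H_{i\bar j})H_{\bar i}H_j\Big)\\
&+2\re\sum_iH_{\bar i}S_i+\tfrac12(S-c)G .
\end{align*}
We drop the first square and use \eqref{hyp}:
\begin{equation}\label{LG}
\cL G\ge\sum_{i,j}|H_{i\bar j}|^2+\sum_i\theta_i|H_i|^2+2\re\sum_iH_{\bar i}S_i+\tfrac12SG-aG .
\end{equation}

\emph{The trace term.} The curvature tensor of $\theta$ satisfies
\[
R^\theta_{i\bar ij\bar j}=-\partial_i\partial_{\bar i}\theta_{j\bar j}+\sum_k\frac{|T_{ij\bar k}|^2}{\theta_k},
\]
and by assumption $R^\theta_{i\bar ij\bar j}\le\frac12\theta_i\theta_j$. Differentiating $S=g^{i\bar j}\theta_{i\bar j}$ twice gives the Chern--Lu formula
\[
\Delta S=Q+\sum_iR_{i\bar i}\theta_i-\sum_{i,j}R^\theta_{i\bar ij\bar j},\qquad Q=\sum_{i,j,k}\frac{|T_{ij\bar k}|^2}{\theta_k}.
\]
The last curvature sum is at most $\frac12S^2$, and the zeroth order part of $\cL S$ contains $+\frac12S^2$. By \eqref{hyp} we have $R_{i\bar i}\ge\theta_i-H_{i\bar i}-\lambda$. Hence
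\begin{equation}\label{LS}
\cL S\ge Q+\sum_i\theta_i(\theta_i-H_{i\bar i})+\re\sum_iH_{\bar i}S_i+\tfrac14SG-aS .
\end{equation}

\emph{The sum.} Adding \eqref{LG} to twice \eqref{LS}, we obtain
\begin{align*}
\cL U+aU\ge{}&\Big[\sum_{i,j}|H_{i\bar j}|^2-2\sum_i\theta_iH_{i\bar i}+2\sum_i\theta_i^2\Big]\\
&+\Big[2Q+4\re\sum_iH_{\bar i}S_i+SG+\sum_i\theta_i|H_i|^2\Big].
\end{align*}
The first bracket equals $\sum_{i,j}|H_{i\bar j}-\theta_{i\bar j}|^2+\sum_i\theta_i^2$. The second equals
\[
2\sum_{i,j,k}\frac1{\theta_k}\Big|T_{ij\bar k}+\frac{\theta_k}2\big(H_i\delta_{jk}+H_j\delta_{ik}\big)\Big|^2 .
\]
Indeed, by \eqref{sym} the cross terms of this square add up to $4\re\sum_iH_{\bar i}S_i$, while
\[
\frac12\sum_{i,j,k}\theta_k\,|H_i\delta_{jk}+H_j\delta_{ik}|^2=SG+\sum_i\theta_i|H_i|^2 .
\]
Both brackets are nonnegative, so
\begin{equation}\label{key}
\cL U\ge-aU .
\end{equation}

\emph{The maximum principle.} We have $\cL1=\frac14U-\frac c2$, and so
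\[
\cL(U+8a)\ge a(U-4c).
\]
At a maximum point of $e^{H/2}(U+8a)$ the left side is nonpositive, so $U\le4c$ there. It follows that on all of $M$
\[
e^{H/2}(U+8a)\le(4c+8a)\,e^{\sup H/2}=8(\lambda+c)\,e^{\sup H/2}.\qedhere
\]
\end{proof}

\subsection{The oscillation of $H$ in terms of the entropy}

The use of an auxiliary Monge--Amp\`ere equation, and the argument for the lower bound, come from \cite{CC1}. We build the auxiliary density from $H$ itself, as Guedj and T\^o do in \cite[Lemma 2.1]{GT}, following Guo, Phong, Song and Sturm. The ordinary maximum principle then suffices, in place of Alexandrov's.

\begin{prop}\label{C0}
Under the assumptions of Theorem \ref{apriori}, $|H|+|\varphi|+|F|\le C$.
\end{prop}

\begin{proof}
Since $te^t\ge-1$, we have $\int_M|F|\,d\mu_\varphi\le\Lambda+2$. Young's inequality $-\delta\varphi\,e^F\le Fe^F+e^{-\delta\varphi}$ and Theorem \ref{MA}(b) give $\int_M|\varphi|\,d\mu_\varphi\le C$. Hence
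\[
1\le b:=\int_M\sqrt{1+H^2}\,d\mu_\varphi\le C .
\]
By Theorem \ref{MA}(a) there is $\psi\in\cH$ with
\[
\omega_\psi^n=b^{-1}\sqrt{1+H^2}\;\omega_\varphi^n,\qquad\sup\psi=0 .
\]
Let $\eps=\delta/4$. By \eqref{lap}, \eqref{theta} and the arithmetic--geometric mean inequality,
\[
\Delta_\varphi(H+\eps\psi)=\tr_\varphi(\theta-\eps\omega_0)+\eps\tr_\varphi\omega_\psi-c\ge n\eps\,(|H|/b)^{1/n}-c .
\]
Thus $|H|\le C$ at a maximum point of $H+\eps\psi$. As $\psi\le0$, we get $H\le C-\eps\psi$ on $M$. Since $F\le H$, this gives
\[
\omega_\psi^n/\omega_0^n\le\sqrt{1+H^2}\,e^H\le e^{|H|+H}\le Ce^{-2\eps\psi}.
\]
The right side is bounded in $L^2(\mu_0)$ by Theorem \ref{MA}(b). So $\psi\ge-C$ by Theorem \ref{MA}(c), and therefore $H\le C$.

At a minimum point of $H+2\lambda\varphi=2F-H$, \eqref{lap} and \eqref{theta} give
\[
0\le\tr_\varphi(\theta-2\lambda\omega_0)+2n\lambda-c\le C-\tr_\varphi\omega_0\le C-ne^{-F/n}.
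\]
So $F\ge-C$ at that point, and the minimum of $2F-H$ is at least $-C$. Altogether
\[
-C\le H+2\lambda\varphi\le H\le C .
\]
This bounds $H$ and $\varphi$, and hence $F=H+\lambda\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Theorem \ref{schwarz} and Proposition \ref{C0} bound $\tr_\varphi\theta$ and $|\partial H|_\varphi$. The first bound gives $\omega_0\le\theta\le C\omega_\varphi$, and then $F\le C$ gives $\omega_\varphi\le C\omega_0$. Now $\varphi$ and $\Delta_0\varphi$ are bounded, so $\varphi$ is bounded in $C^1$. Hence so is $F=H+\lambda\varphi$.
\end{proof}

\section{From properness to existence}

\begin{thm}\label{exist}
If $K_\beta$ is proper, then $(E_\beta)$ has a solution.
\end{thm}

We need the standard description of the linearized equation; compare \cite{Chen18,Has}. Let $\gamma\ge0$ be a smooth closed $(1,1)$-form and let $\varphi$ solve $(E_\gamma)$. The linearization of $\varphi\mapsto R_\varphi-\tr_\varphi\gamma$ is $-L$, where, in a unitary frame for $\omega_\varphi$,
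\[
Lu=\Delta_\varphi^2u+\sum_{i,j}(R_{i\bar j}-\gamma_{i\bar j})u_{j\bar i}.
\]
The form $\Ric_\varphi-\gamma$ is closed and has constant trace, so it is divergence free. Hence $\int_MLu\,d\mu_\varphi=0$. Integration by parts and the integrated Bochner formula give
\begin{equation}\label{pos}
\begin{split}
\int_MuLu\,d\mu_\varphi&=\int_M\Big((\Delta_\varphi u)^2-\sum_{i,j}(R_{i\bar j}-\gamma_{i\bar j})u_{\bar i}u_j\Big)d\mu_\varphi\\
&=\int_M\sum_{i,j}\big(|\nabla_i\nabla_ju|^2+\gamma_{i\bar j}u_{\bar i}u_j\big)\,d\mu_\varphi\ge0 .
\end{split}
\end{equation}

\begin{lem}\label{ift}
Let $\varphi$ solve $(E_\gamma)$, and assume that $\gamma>0$ or that $\Aut_0(M)$ is trivial. Then, modulo constants, $\varphi$ is isolated in $C^{4,\alpha}$ among the solutions of $(E_\gamma)$. For any smooth closed real $(1,1)$-form $\chi$, it lies on a curve of smooth solutions of $(E_{\gamma+t\chi})$, defined for small $|t|$ and $C^1$ as a map into $C^{4,\alpha}$.
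\end{lem}

\begin{proof}
If $Lu=0$, then by \eqref{pos} the field $\nabla^{1,0}u$ is holomorphic and lies in the kernel of $\gamma$. Under either assumption $u$ is constant. On functions of mean zero, $L\colon C^{4,\alpha}\to C^\alpha$ is thus injective. It is a compact perturbation of the isomorphism $\Delta_\varphi^2$, so it is an isomorphism. Apply the implicit function theorem to
\[
(u,b,t)\longmapsto R_{\varphi+u}-\tr_{\varphi+u}(\gamma+t\chi)-b,
\]
solving for $u$ of mean zero and $b\in\mathbb R$. At a zero of this map, integration shows that $b=\underline R-\underline\gamma-t\underline\chi$. The solutions are smooth by the bootstrap in Corollary \ref{compact}.
\end{proof}

We now follow Chen's path \cite{Chen18}. The twisting form is chosen so that the path has an explicit starting point, a known device (compare \cite{Has} and \cite[\S3]{DJL}). The energy is controlled by its monotonicity along the path, as in Bando and Mabuchi \cite{BM}.

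\begin{proof}[Proof of Theorem \ref{exist}]
Solve $\Delta_0h=R_0-\tr_0\beta-\underline R+\underline\beta$, and take $s_0>0$ so large that $\chi=\omega_0+s_0^{-1}\ddbar h$ is K\"ahler. Equation $(E_{\beta+s\chi})$ reads
\begin{equation}\label{path}
R_\varphi-\tr_\varphi\beta-\underline R+\underline\beta=s\,(\tr_\varphi\chi-n),
\end{equation}
and $\varphi=0$ solves it for $s=s_0$. So $s_0$ belongs to the set
\[
\Sigma=\{s\in[0,s_0]:\ \eqref{path}\text{ has a solution }\varphi\in\cH_0\text{ with }K_\beta(\varphi)\le0\}.
\]
The solutions in this definition are $d_1$-bounded by properness, so their entropy is bounded by Lemma \ref{ent}. By Corollary \ref{compact}, $\Sigma$ is closed.

Let $s_*=\min\Sigma$ and suppose that $s_*>0$. Take a solution at $s_*$ with $K_\beta\le0$. As $\beta+s_*\chi>0$, Lemma \ref{ift} extends it to a curve of solutions $\varphi_s$ for $s$ near $s_*$. Differentiating \eqref{path} gives $L\dot\varphi_s=n-\tr_{\varphi_s}\chi$, where $L$ is formed with $\varphi_s$ and $\gamma=\beta+s\chi$. By \eqref{var}, \eqref{path} and \eqref{pos},
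\[
\frac d{ds}K_\beta(\varphi_s)=s\int_M\dot\varphi_s\,L\dot\varphi_s\,d\mu_{\varphi_s}\ge0 .
\]
Hence $K_\beta(\varphi_s)\le0$ for $s$ slightly below $s_*$, and these $s$ belong to $\Sigma$. This is a contradiction, so $0\in\Sigma$.
\end{proof}

\section{Smoothness of weak minimizers}

The case $\beta=0$ of the next result is Theorem \ref{minim}.

\begin{thm}\label{reg}
If $\varphi_*$ minimizes $K_\beta$ on $\cE^1$, then $\varphi_*\in\cH$ and $\varphi_*$ solves $(E_\beta)$.
\end{thm}

As in \cite{BDL20} and \cite[\S5]{CC2}, we twist by K\"ahler forms that approximate $\omega_{\varphi_*}$. If the twists are small enough, a single passage to the limit suffices.

\begin{proof}
Choose $v_j\in\cH$ with $d_1(v_j,\varphi_*)\to0$. Then choose $s_j\in(0,1]$ so small that $\beta_j=\beta+s_j\omega_{v_j}$ converges smoothly to $\beta$. Put
\[
N_j(u)=J_{\omega_{v_j}}(u)-J_{\omega_{v_j}}(v_j),
\]
so that $K_{\beta_j}$ and $K_\beta+s_jN_j$ differ by a constant. By Theorem \ref{aubin} we have $N_j\ge\frac1{n+1}\cI(\cdot,v_j)\ge0$, each $N_j$ is proper, and $N_j(\varphi_*)\to0$.

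Since $K_\beta$ is bounded below, $K_{\beta_j}$ is proper. Theorem \ref{exist} gives a solution $u_j\in\cH_0$ of $(E_{\beta_j})$, and by Theorem \ref{convex}(b)
\[
K_\beta(u_j)+s_jN_j(u_j)\le K_\beta(\varphi_*)+s_jN_j(\varphi_*).
\]
Thus $K_\beta(u_j)$ is bounded above. Since $K_\beta(\varphi_*)\le K_\beta(u_j)$, we also get $N_j(u_j)\le N_j(\varphi_*)$, and so $\cI(u_j,v_j)\to0$. By Theorem \ref{aubin}(a), $\cI(u_j,\varphi_*)\to0$ and $\cI(0,u_j)$ is bounded.

Lemma \ref{ent} now bounds $\Ent(u_j)$. By Corollary \ref{compact}, a subsequence of $u_j$ converges smoothly to a solution $u$ of $(E_\beta)$. Along it,
\[
\cI(u,\varphi_*)\le C\big(\cI(u,u_j)+\cI(u_j,\varphi_*)\big)\to0 .
\]
Hence $\varphi_*-u$ is constant.
\end{proof}

\section{Geodesic stability and existence}

\begin{thm}\label{rays}
Assume that $\beta>0$, or that $\beta=0$ and $\Aut_0(M)$ is trivial. The following are equivalent.
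\begin{enumerate}
\item Equation $(E_\beta)$ has no solution.
\item Along some ray, $K_\beta$ is non-increasing and not identically $+\infty$.
\item Every $\phi\in\cE^1_0$ with $K(\phi)<\infty$ is the origin of a ray along which $K_\beta$ is non-increasing.
\item $K_\beta$ is not proper.
\end{enumerate}
If $\beta>0$, then $K_\beta$ is strictly decreasing along the rays in \textup{(3)}.
\end{thm}

The rays come from the usual limiting construction; see \cite{DH}, \cite[\S6]{BDL17} and \cite[\S6]{CC2}.

\begin{lem}\label{limit}
If there are $u_j\in\cE^1_0$ with $d_1(0,u_j)\to\infty$ and $\sup_jK_\beta(u_j)<\infty$, then \textup{(3)} holds.
\end{lem}

\begin{proof}
Let $\rho_j\colon[0,\ell_j]\to\cE^1_0$ be the unit speed finite energy geodesic from $\phi$ to $u_j$. Then $\ell_j\to\infty$, and by convexity $K_\beta\le C$ along all the $\rho_j$. By Lemma \ref{ent} and continuity, $J_\beta$ is bounded on bounded subsets of $\cE^1$. So Theorem \ref{convex}(c) applies to $(\rho_j(m))_j$ for each integer $m$, and we may pass to a subsequence along which all of these sequences converge.

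By Theorem \ref{convex}(d), the $\rho_j$ converge at each time to a ray $\rho$ with origin $\phi$. Lower semicontinuity gives $K_\beta\circ\rho\le C$. A convex function on $[0,\infty)$ that is bounded above is non-increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rays}]
Theorem \ref{exist} gives (1)$\Rightarrow$(4). Lemma \ref{limit} gives (4)$\Rightarrow$(3) and (2)$\Rightarrow$(3). Taking $\phi=0$ gives (3)$\Rightarrow$(2).

To prove (3)$\Rightarrow$(1), suppose that $\varphi\in\cH_0$ solves $(E_\beta)$, and let $\rho$ be the ray from $\varphi$ given by (3). By Theorem \ref{convex}(b), $\varphi$ minimizes $K_\beta$, and hence so does every $\rho(t)$. By Theorem \ref{reg}, each $\rho(1/j)$ is a solution of $(E_\beta)$ in $\cH_0$. These solutions have bounded entropy by Lemma \ref{ent}, so a subsequence converges smoothly by Corollary \ref{compact}. As $d_1(\rho(1/j),\varphi)=1/j$, the limit is $\varphi$ and no term equals $\varphi$. This contradicts Lemma \ref{ift}.

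Finally let $\beta>0$. If $K_\beta$ is not strictly decreasing along a ray as in (3), it is constant on some interval. The functions $K$ and $J_\beta$ are finite and convex there, so both are affine. This contradicts Theorem \ref{convex}(a).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}, \ref{stable} and \ref{proper}]
Take $\beta=0$ in Theorem \ref{rays}. The equivalence of (1) and (4) is Theorem \ref{proper}. By convexity, the limit in the definition of geodesic stability is nonpositive exactly when $K\circ\rho$ is non-increasing. So the equivalence of (1), (2) and (3) gives Theorem \ref{stable}. It also gives Theorem \ref{main} for origins of finite $K$-energy, which is the form proved in \cite[Theorem 6.1]{CC2}.

To allow an arbitrary origin $\psi\in\cE^1_0$ we use two more facts about $\cE^1$. The distance between two finite energy geodesics is a convex function of time \cite[Proposition 5.1]{BDL17}. Given a ray $\rho$, each point of $\cE_0^1$ is the origin of exactly one ray $\sigma$ that is parallel to $\rho$, in the sense that $d_1(\sigma(t),\rho(t))$ is bounded \cite[Proposition 4.1]{DL}.

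Assume that there is no cscK metric. Let $\rho$ be a ray from $0$ along which $K$ is non-increasing, and let $\sigma$ be the parallel ray from $\psi$. If $K(\sigma(t_0))<\infty$, run the proof of Lemma \ref{limit} with $\phi=\sigma(t_0)$ and $u_j=\rho(j)$. By the first fact the resulting ray is parallel to $\rho$, and by the second it equals $\sigma(t_0+\cdot)$. Thus $K\circ\sigma$ is non-increasing after every time at which it is finite, and so it is non-increasing on $[0,\infty)$.
\end{proof}

\appendix

\section{Metrics of bounded scalar curvature}

If the scalar curvature is only bounded, inequality \eqref{key} acquires one extra term, which can be integrated by parts. This gives the entropy compactness theorem of \cite[Theorem 1.6]{CC2}.

\begin{thm}
Let $\varphi\in\cH$ satisfy $\sup\varphi=0$, $|R_\varphi|\le\Lambda$ and $\Ent(\varphi)\le\Lambda$. Then $C^{-1}\omega_0\le\omega_\varphi\le C\omega_0$, and $\|\varphi\|_{W^{4,p}}\le C_p$ for all $p<\infty$. The constants depend only on $(M,\omega_0)$, $\Lambda$ and $p$.
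\end{thm}

\begin{proof}
Use the notation of Section 3 with $\beta=0$ and $n\lambda\ge\Lambda$. Now $c=n\lambda+R_\varphi$ is a bounded nonnegative function. The proof of Proposition \ref{C0} uses only a bound for $|c|$, so $\varphi$, $F$ and $H$ are bounded.

In deriving \eqref{key}, we used the constancy of $c$ only through $(\Delta H)_i=S_i$. So now $\cL U\ge-aU-2\re\sum_iH_{\bar i}c_i$. Put $v=e^{H/2}$ and $W=v\,(U+4\sup a+4)$. Then $W\ge C^{-1}$ and
\[
\Delta_\varphi W\ge W-C-4\re\sum_iv_{\bar i}c_i,\qquad c\,\Delta_\varphi v\ge-C,\qquad|\partial v|_\varphi^2\le CW .
\]
Multiply the first inequality by $W^p$, $p\ge0$, and integrate by parts to remove the derivative from $c$. The other two inequalities and Cauchy--Schwarz give
\begin{equation}\label{int}
\frac p2\int_MW^{p-1}|\partial W|_\varphi^2\,d\mu_\varphi+\int_MW^{p+1}d\mu_\varphi\le C(p+1)\int_MW^pd\mu_\varphi .
\end{equation}
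By induction from $p=0$, the function $W$ is bounded in every $L^p$. So is $\tr_0\omega_\varphi\le CW^{n-1}$.

For any function $f$ we have $|\partial f|_0^2\le(\tr_0\omega_\varphi)|\partial f|_\varphi^2$. H\"older's inequality and the Sobolev inequality of $\omega_0$, with exponent slightly below $2$, therefore give $\kappa>1$ such that
\[
\|f\|_{L^{2\kappa}}^2\le C\int_M\big(|\partial f|^2_\varphi+f^2\big)\,d\mu_\varphi .
\]
For $f=W^{q/2}$ with $q=p+1\ge2$, \eqref{int} yields $\|W\|_{L^{\kappa q}}\le(Cq^2)^{1/q}\|W\|_{L^q}$. Iterating, we get $W\le C$.

As in Section 3, this bounds $\omega_\varphi$ from both sides and $\varphi$ in $C^{2,\alpha}$. The $L^p$ estimate for \eqref{lap} bounds $H$, and so $F$, in every $W^{2,p}$. Differentiating $\log(\omega_\varphi^n/\omega_0^n)=F$ once bounds $\varphi$ in $C^{3,\alpha}$, and differentiating it twice bounds $\varphi$ in $W^{4,p}$.
\end{proof}

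\end{document}
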